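\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{ex}{Example}

\def\Tn{\mathcal{T}_n}
\def\Tnl{\mathcal{T}_{n,\lambda}}
\def\Tnlr{\mathcal{T}_{n,\lambda}^{(r)}}
\def\Pinlr{\Pi_{n,\lambda}^{(r)}}
\def\Snkr{\mathcal{S}_{n,k}^{(r)}}
\def\philoc{\phi_{\mathrm{loc}}}
\def\phiglo{\phi_{\mathrm{glo}}}

\begin{document}
\title[Local and global indegree sequences]{From local to global indegree sequences of labeled trees, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A15, 05A19, 05C05}

\begin{abstract}
The edges of a rooted tree on $\{1,\ldots,n\}$ can be oriented locally, towards the larger endpoint, or globally, towards the root. Shin and Zeng showed bijectively that the indegree sequences of the two orientations are equidistributed, which explains a formula conjectured by Cotterill. We give a short proof of their theorem. For $t=1,\ldots,n$, if $t$ is larger than its parent, let these two vertices exchange their children smaller than $t$. Each step is an involution, and it compensates exactly for switching one edge from the local to the global orientation. A direct encoding of rooted trees then completes a self-contained bijective proof of Cotterill's formula.
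\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $n\ge 2$ and let $\Tn$ be the set of trees with vertex set $[n]=\{1,\ldots,n\}$. Suppose that the edges of such a tree are oriented, and that $e_i$ of its vertices are the head of exactly $i$ edges. The partition $\lambda=1^{e_1}2^{e_2}\cdots$ of $n-1$ is then its \emph{indegree sequence}. If $\lambda$ has $k$ parts, then $e_0=n-k$.

We fix $r\in[n]$ and regard every tree in $\Tn$ as rooted at $r$. In the \emph{local orientation} each edge points to its larger endpoint, and in the \emph{global orientation} it points from child to parent; see Figure~\ref{fig:orient}. We write $\Tnl$ (resp.\ $\Tnlr$) for the set of trees whose local (resp.\ global) indegree sequence is $\lambda$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,x=1.1cm,y=1.1cm,vx/.style={circle,draw,inner sep=1.5pt}]
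\foreach \v/\x/\y in {2/0/2,1/-1.4/1,4/0/1,6/1.4/1,3/-0.5/0,7/0.5/0,5/1.4/0}
  {\node[vx] (a\v) at (\x,\y) {$\v$};
   \node[vx] (b\v) at (\x+6,\y) {$\v$};}
\foreach \u/\v in {1/2,2/4,2/6,3/4,4/7,5/6} {\draw[->] (a\u)--(a\v);}
\foreach \u/\v in {1/2,4/2,6/2,3/4,7/4,5/6} {\draw[->] (b\u)--(b\v);}
\node at (0,-0.8) {local: $\lambda=1^22^2$};
\node at (6,-0.8) {global: $\lambda=1^12^13^1$};
\end{tikzpicture}
\caption{The two orientations of a tree rooted at $2$}
\label{fig:orient}
\end{figure}

The following formula was conjectured by Cotterill \cite{Cot} in his work on secant planes of curves, and first proved by Du and Yin \cite{DY}.

\begin{thm}\label{thm:count}
For every partition $\lambda=1^{e_1}2^{e_2}\cdots$ of $n-1$ into $k$ parts, with $e_0=n-k$,
\begin{equation}\label{eq:count}
|\Tnl|=\frac{(n-1)!^2}{\prod_{i\ge0}e_i!\,(i!)^{e_i}}.
\end{equation}
\end{thm}

Put $V=[n]\setminus\{r\}$. Let $\Pinlr$ be the set of partitions of $V$ whose block sizes are the parts of $\lambda$, and let $\Snkr$ be the set of sequences of $k$ distinct elements of $[n]$ ending in $r$. The right-hand side of \eqref{eq:count} is the product of
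\[
|\Pinlr|=\frac{(n-1)!}{\prod_{i\ge1}e_i!\,(i!)^{e_i}}
\qquad\text{and}\qquad
|\Snkr|=\frac{(n-1)!}{(n-k)!}.
\]
This factorization is due to Stanley (see \cite{DY}), as is the following way of seeing a set partition in a tree $T$. Give the label $v$ to the edge joining $v\in V$ to its parent, and put two labels in the same block when their edges have the same head. The two orientations yield two partitions $\philoc(T)$ and $\phiglo(T)$ of $V$, whose block sizes form the two indegree sequences. In Figure~\ref{fig:orient} they are $1/34/56/7$ and $146/37/5$.

Shin and Zeng \cite{SZ} proved Theorem~\ref{thm:count} by composing two bijections
\[
\Tnl\longrightarrow\Tnlr\longrightarrow\Pinlr\times\Snkr ,
\]
and we shall give new proofs for both. The second one involves only the global orientation.

\begin{thm}\label{thm:code}
For every $r\in[n]$ and every partition $\lambda$ of $n-1$ into $k$ parts, there is an explicit bijection $\Tnlr\to\Pinlr\times\Snkr$ whose first component is $\phiglo$.
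\end{thm}

The first bijection is the central result of \cite{SZ}. We obtain it from a single kind of move. For $t\in[n]$, let $\tau_t$ act on a tree as follows.
\begin{quote}
\emph{If $t$ has a parent $u<t$, then $t$ and $u$ exchange those of their children that are smaller than $t$. Otherwise nothing happens.}
\end{quote}

\begin{thm}\label{thm:main}
For every $r\in[n]$, the maps $\tau_1,\ldots,\tau_n$ are involutions of $\Tn$, and $\Phi_r=\tau_n\circ\cdots\circ\tau_1$ satisfies
\[
\phiglo(\Phi_r(T))=\philoc(T)\qquad\text{for all }T\in\Tn .
\]
In particular, $\Phi_r$ restricts to a bijection $\Tnl\to\Tnlr$ for every $\lambda$.
\end{thm}

Let us compare this with the earlier proofs. Shin and Zeng cut the tree into increasing trees, turn these into paths by postorder, and reattach the cut edges. To invert the construction they must recognize the cut edges in the image, by means of eldest children and right-to-left minima, and then undo the postorder; the verification takes four lemmas. Du and Yin count the fibers of $\philoc$ for $r=1$ in two ways. One is an induction resting on a symmetry lemma, and the other combines a Pr\"ufer-like code with inversion in the lattice of set partitions. Wagner \cite{Wag} gave a short proof of a polynomial identity which, together with a product formula of Remmel and Williamson \cite{RW}, implies \eqref{eq:count}. That route gives the number, but not the bijection of Theorem~\ref{thm:main}.

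The proof below consists of two short checks on the move $\tau_t$. It uses no decomposition or traversal of the tree and no outside result, and the inverse is given by the same moves in reverse order. The map $\Phi_r$ turns out to be that of Shin and Zeng (Proposition~\ref{prop:same}). What is new, to our knowledge, is its factorization into involutions and the resulting proof. Exchanges of branches across an edge have been used before: Du and Yin apply one to adjacent vertices $i$ and $i+1$ in their symmetry lemma \cite[Section~2]{DY}, and one for plane trees appears in \cite{DJZ}.

Theorems~\ref{thm:code} and~\ref{thm:main} are proved, independently of each other, in Sections~\ref{sec:code} and~\ref{sec:main}; together they give Theorem~\ref{thm:count}. In Section~\ref{sec:alg} we apply the same idea to the polynomial identity just mentioned. The $q$-binomial identity in \cite{SZ} is a separate result and is not considered here.

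From now on we identify a tree with its \emph{parent map} $f\colon V\to[n]$. A map $f\colon V\to[n]$ is a tree if and only if its iteration leads from every vertex to $r$, or equivalently, the arcs $v\to f(v)$ form no directed cycle (a loop counts as a cycle). The edge labeled $v$ has global head $f(v)$ and local head $\max(v,f(v))$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:code}}\label{sec:code}

In place of the Pr\"ufer-like code of \cite{SZ}, we build the tree by successive choices, in the manner of Pitman's proof of Cayley's formula \cite{Pit}.

Fix $\pi\in\Pinlr$. A tree $f$ with $\phiglo(f)=\pi$ has $k$ vertices with children, namely $r$ and the elements of a set $A=\{a_1<\cdots<a_{k-1}\}\subseteq V$. Fix also this set. To specify $f$ is then to hand out the $k$ blocks of $\pi$ to $a_1,\ldots,a_{k-1},r$, one each, as sets of children, without creating a cycle. We do so in this order.

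When the turn of $a_i$ comes, follow the arcs already drawn, starting from $a_i$, until a vertex $w$ without a parent is reached. We have $w\ne r$, because $a_i\ne r$ and $r$ has no children yet. So $w$ lies in one of the $k-i+1$ unused blocks. Giving an unused block to $a_i$ closes a cycle if and only if that block contains $w$. Hence exactly $k-i$ blocks are allowed. Order them by their least elements, and let $c_i\in[k-i]$ be the rank of the chosen one. The last block goes to $r$; this closes no cycle, since no arc leaves $r$.

Thus the trees with $\phiglo(f)=\pi$ correspond bijectively to the pairs $(A,c)$, where $A$ is a $(k-1)$-subset of $V$ and $c\in[k-1]\times[k-2]\times\cdots\times[1]$. The same pairs encode $\Snkr$: in a row of $k-1$ cells, write $a_i$ in the $c_i$-th cell that is still empty, for $i=1,\ldots,k-1$, and append $r$. \qed

\begin{ex}
In Figure~\ref{fig:orient} we have $\pi=146/37/5$ and $A=\{4,6\}$. The blocks allowed for the vertex $4$ are $37$ and $5$, and it takes the first. Only the block $5$ is then allowed for the vertex $6$. So $c=(1,1)$, and the sequence is $(4,6,2)$.
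\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The moves and the mixed orientations}
Given a tree $f$ and $t\in[n]$, let $s$ be the transposition of $t$ and $f(t)$ if $t\ne r$ and $f(t)<t$, and the identity of $[n]$ otherwise. In terms of parent maps, the move $\tau_t$ reads
\begin{equation}\label{eq:tau}
(\tau_tf)(v)=
\begin{cases}
s(f(v))&\text{if }v<t,\\
f(v)&\text{if }v\ge t.
\end{cases}
\end{equation}
For $0\le t\le n$, orient the edges with labels at most $t$ globally and the other edges locally. The head of the edge $v\in V$ is then
\[
h_t^f(v)=
\begin{cases}
f(v)&\text{if }v\le t,\\
\max(v,f(v))&\text{if }v>t.
\end{cases}
\]
Let $\phi_t(f)$ be the partition of $V$ into the nonempty fibers of $h_t^f$. Thus $\phi_0=\philoc$ and $\phi_n=\phiglo$.

\subsection{Key properties of the moves}

\begin{lem}\label{lem:key}
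Let $f$ be a tree, let $t\in[n]$, and put $g=\tau_tf$. Then
\begin{enumerate}
\item[(a)] $g$ is a tree and $\tau_tg=f$;
\item[(b)] $h_t^g=s\circ h_{t-1}^f$, and hence $\phi_t(g)=\phi_{t-1}(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $s$ is not the identity. Let $\gamma$ be the path $t,f(t),\ldots,r$ in $f$. No vertex of $\gamma$ changes its parent: $t$ does not by \eqref{eq:tau}, and no other vertex of $\gamma$ is a child of $t$ or $f(t)$. A vertex that does change its parent receives $t$ or $f(t)$, both of which lie on $\gamma$. So the iteration of $g$ from any vertex either follows the old path to $r$, or jumps onto $\gamma$ and follows $\gamma$ to $r$. Hence $g$ is a tree. Since $g(t)=f(t)$, a second application of $\tau_t$ uses the same transposition $s$ and restores $f$.

(b) For $v<t$, both sides equal $s(f(v))$. For $v=t$, the claim is $f(t)=s(\max(t,f(t)))$, which holds by the definition of $s$. For $v>t$, we have $h_t^g(v)=h_{t-1}^f(v)=\max(v,f(v))>t$, and $s$ fixes every number larger than $t$. Finally, composing with the permutation $s$ does not change the partition into fibers.
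\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (a), each $\tau_t$ is an involution of $\Tn$, so $\Phi_r$ is a bijection with inverse $\tau_1\circ\cdots\circ\tau_n$. Put $f_0=f$ and $f_t=\tau_tf_{t-1}$. By (b),
\[
\philoc(f)=\phi_0(f_0)=\phi_1(f_1)=\cdots=\phi_n(f_n)=\phiglo(\Phi_r(f)).\qedhere
\]
\end{proof}

\begin{ex}
For the tree of Figure~\ref{fig:orient}, only $\tau_4$, $\tau_6$ and $\tau_7$ have an effect. The table lists values at $v=1,3,4,5,6,7$.
\[
\begin{array}{c|c|c|c}
t&s&f_t&h_t^{f_t}\\ \hline
0& &2\;4\;2\;6\;2\;4&2\;4\;4\;6\;6\;7\\
4&(2\;4)&4\;2\;2\;6\;2\;4&4\;2\;2\;6\;6\;7\\
6&(2\;6)&4\;6\;6\;2\;2\;4&4\;6\;6\;2\;2\;7\\
7&(4\;7)&7\;6\;6\;2\;2\;4&7\;6\;6\;2\;2\;4
\end{array}
\]
Every map in the last column has the fibers $1/34/56/7$.
\end{ex}

\subsection{Further properties of $\Phi_r$}
Theorems~\ref{thm:count}--\ref{thm:main} are now proved, and nothing below is needed for them.

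The moves $\tau_1,\ldots,\tau_{t-1}$ do not change the parent of $t$. So the permutation $s=s_t$ used in step $t$ can be read from the original tree $f$, and Lemma~\ref{lem:key}(b) gives the closed formula
\begin{equation}\label{eq:closed}
\Phi_r(f)(v)=\sigma\bigl(\max(v,f(v))\bigr),\qquad\text{where }\sigma=s_n\circ\cdots\circ s_1 .
\end{equation}
In other words, the labels of the edges pointing locally to a vertex $u$ of $f$ are the children of $\sigma(u)$ in $\Phi_r(f)$. This is the vertex-by-vertex form of the theorem in \cite[Section~3.4]{SZ}.

\begin{prop}\label{prop:same}
The map $\Phi_r$ coincides with the bijection of Shin and Zeng.
\end{prop}

\begin{proof}
Their map is defined as follows. The arcs $v\to f(v)$ with $f(v)<v$ form a rooted forest $F$ on $[n]$. Read each component in postorder, that is, first the subtrees of the root, recursively and in increasing order of their roots, and then the root. Take the resulting words as the cycles of a permutation $\rho$. The new parent of $v$ is $\rho(v)$ if $f(v)<v$, and $\rho(f(v))$ otherwise. By \eqref{eq:closed}, it suffices to show that $\rho=\sigma$.

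Let $\rho_t$ be obtained in the same way from the restriction $F_t$ of $F$ to $[t]$, with all numbers larger than $t$ fixed. If $t$ is a root of $F$, then it is isolated in $F_t$, so $\rho_t=\rho_{t-1}$. Otherwise $t$ is a leaf of $F_t$ and the largest child of $f(t)$ there, so $\rho_t$ arises from $\rho_{t-1}$ by inserting $t$ just before $f(t)$ in its cycle. In both cases $\rho_t=s_t\circ\rho_{t-1}$. As $\rho_0$ is the identity, $\rho=\rho_n=\sigma$.
\end{proof}

\begin{rmk}
Lemma~\ref{lem:key} and its proof remain valid for forests on $[n]$ with a prescribed set $R$ of roots: take $V=[n]\setminus R$, let $\tau_t$ be the identity for $t\in R$, and let $\gamma$ end at the root of the component of $t$. So the bijection extends to forests, as Wagner \cite{Wag} expected.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An algebraic identity}\label{sec:alg}

For a polynomial $Q$ in $x_1,\ldots,x_n$, let $L_\lambda(Q)$ be the sum of the coefficients of the monomials whose nonzero exponents form the partition $\lambda$ of $n-1$. By \cite{RW}, the generating function of $\Tn$ by local indegrees is
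\[
P_n=x_n\prod_{j=2}^{n-1}(jx_j+x_{j+1}+\cdots+x_n).
\]
Shin and Zeng asked for a direct proof that $L_\lambda(P_n)$ equals the right-hand side of \eqref{eq:count}, and Wagner \cite{Wag} found one by counting functions. Our interpolation gives another, in which the moves become transpositions of variables.

Put $X=x_1+\cdots+x_n$ and
\[
Q_t=X^{t-1}\prod_{j=t+1}^{n}(jx_j+x_{j+1}+\cdots+x_n)\qquad(1\le t\le n),
\]
so that $Q_1=nP_n$ and $Q_n=X^{n-1}$. For $t\ge2$ the polynomial $C=Q_t/X$ is symmetric in $x_1,\ldots,x_t$, and
\[
Q_t-Q_{t-1}=\sum_{u<t}(x_u-x_t)\,C .
\]
Exchanging $x_u$ and $x_t$ changes the sign of $(x_u-x_t)C$ and preserves $L_\lambda$. So $L_\lambda$ vanishes on every term of the sum, and $L_\lambda(Q_t)=L_\lambda(Q_{t-1})$. The multinomial theorem now gives
\[
L_\lambda(P_n)=\frac1n\,L_\lambda(X^{n-1})
=\frac1n\cdot\frac{n!}{\prod_{i\ge0}e_i!}\cdot\frac{(n-1)!}{\prod_{i\ge0}(i!)^{e_i}},
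\]
which is the right-hand side of \eqref{eq:count}.

\end{document}
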